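\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{natbib}

\begin{document}

\renewcommand{\refname}{\normalsize \bf \em References}

\title{\bf SECOND LAYER NUCLEATION IN PULSED DEPOSITION FOR ARBITRARY
EHRLICH-SCHWOEBEL BARRIERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In pulsed laser deposition (PLD) many atoms can land on an island at once, and
a nucleus formed on top of it spoils layer-by-layer growth. The probability of
this event has been known for an isolated pulse and a very high
Ehrlich-Schwoebel barrier. For atoms which nucleate when they meet on a site,
we show that the probability of no nucleation is exactly a product of such
high-barrier expressions, for every barrier, island shape and pulse sequence.
This gives upper and lower bounds which involve only two atoms. We also prove
that on a given island pulses never give a smaller nucleation probability than
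a continuous flux with the same mean. For an isolated pulse on a large compact
island we derive a closed formula, whose relative error vanishes with
increasing island size, uniformly in the barrier and in the intensity.
\end{abstract}

\section*{1. INTRODUCTION}

Pulsed laser deposition (PLD) supplies the material for a thin film in short
bursts [\cite{chrisey}]. In some experiments it gives smoother films than the
steady flux of molecular beam epitaxy (MBE) [\cite{jenniches}]. Whether a film
grows layer by layer is largely decided by the onset of nucleation on top of
its islands [\cite{tersoff}]. This onset is hastened by the Ehrlich-Schwoebel
barrier (ES-barrier), which hinders the descent of atoms.

For a pulse of intensity $I$ on an island of area $A$, \cite{hww} found the
second layer nucleation probability
\begin{equation}
p_{nuc}=1-e^{-IA}(1+IA).
\label{eq:old}
\end{equation}
They assumed that the barrier is so high that any two atoms meet before one of
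them descends, and that the diffusion-to-deposition ratio $D/F$ is infinite.
Lower barriers and finite $D/F$ were studied by simulation [\cite{hhw}]. For MBE
more is known. The nucleation rate has been calculated for high barriers
[\cite{kpm}], and for all barriers as long as only two atoms need to be
considered [\cite{pc02}; \cite{pc03}]. Larger numbers of atoms have been
described approximately by lifetimes and encounter rates [\cite{hrm}].

In this paper the many-atom problem is treated without the two assumptions
behind (\ref{eq:old}). The next section gives its exact generalization, the
product formula (\ref{eq:product}), and the bounds which follow from it. Section
3 compares PLD and MBE at arbitrary $D/F$ and leads to the inequality
(\ref{eq:compare}). In section 4 the product is evaluated for large islands,
with the result (\ref{eq:main}).

\section*{2. FACTORIZATION OF THE NUCLEATION PROBABILITY}

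The island is an arbitrary finite connected set of $A$ sites of the square
lattice, and its top is initially empty. An adatom hops along each bond within
the island at rate $D$. It crosses each bond leaving the island at rate
$D/l_{ES}$ and does not return. Here $l_{ES}=\exp(E_{ES}/k_BT)\geq1$ is the
Schwoebel length. The $k$-th of $N$ pulses arrives at time $t_k$ and puts
independent Poisson numbers of atoms with mean $I_k$ on the sites. Nucleation is
irreversible and takes place when two atoms {\it meet}, i.e.\ occupy the same
site. Sticking of nearest neighbors is discussed in section 4.

Let $p_{nuc}$ be the probability of at least one nucleation up to a time
$t_f\geq\max_k t_k$, and put
\[
\Phi=-\ln(1-p_{nuc}),\qquad M=A\sum_k I_k .
\]
An {\it isolated pulse} is the case $N=1$, $t_f=\infty$, which corresponds to
$D/F\to\infty$.

Until the first meeting the atoms are independent, so $p_{nuc}$ may be computed
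with non-interacting atoms. Their number is Poisson distributed with mean $M$.
Each is a {\it random atom}, which lands on a uniformly chosen site in a pulse
chosen with probability proportional to $I_k$. If $Q_n$ is the probability that
no two out of $n$ random atoms meet, then
\begin{equation}
1-p_{nuc}=e^{-M}Z,\qquad Z(I_1,\dots,I_N)=\sum_{n\geq0}\frac{M^n}{n!}\,Q_n .
\label{eq:Z}
\end{equation}

We now locate the complex zeros of $Z$. The method is the one used by \cite{bbl}
for the exclusion process and by \cite{lv} for particles with birth and death.
It is closely related to the Lee-Yang theorem for quantum spins [\cite{sf}; for
recent developments see \cite{wei}]. What is new here is its use for the first
meeting of deposited atoms.

Let $P_t(X)$ be the probability that no nucleation has occurred up to time $t$
and that $X$ is the set of occupied sites. With $M(t)$ the mean number of atoms
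deposited so far, define
\[
G(z)=e^{M(t)}\sum_X P_t(X)\prod_{x\in X}z_x .
\]
This polynomial is multi-affine, i.e.\ of degree at most one in each variable.
Initially $G=1$, and $Z=G(1,\dots,1)$ at time $t_f$. Its evolution is built from
three linear maps, each of which treats the remaining variables as constants:
\begin{align*}
\text{deposition on $x$:}\quad & 1\mapsto 1+I_kz_x,\qquad z_x\mapsto z_x;\\
\text{descent from $x$:}\quad & 1\mapsto 1,\qquad z_x\mapsto 1-s+sz_x;\\
\text{hopping on the bond $xy$:}\quad & 1\mapsto1,\quad z_+\mapsto z_+,\quad
z_-\mapsto cz_-,\quad z_xz_y\mapsto c\,z_xz_y .
\end{align*}
Here $z_\pm=(z_x\pm z_y)/2$. The last two maps describe one process acting alone
for a time $t$, so that $s\in(0,1]$ is the probability of not descending and
$c=e^{-2Dt}$. The term $z_xz_y$ decays because either atom hops onto the other
at rate $D$. By the Lie-Trotter formula, the evolution between two pulses is a
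limit of products of descent and hopping maps. All these maps are invertible,
and so is the limit, which is a matrix exponential. The construction shows that
$Z$ is a polynomial in the $I_k$ with nonnegative coefficients and $Z(0)=1$.

Let $H$ be an open half-plane of $\mathbb C$ which contains $1$ and has $0$ on
its boundary, and let $H^*$ be its complex conjugate. A polynomial is called
{\it stable} if it does not vanish when all its variables lie in $H$. We use the
following criterion [\cite{bb}, Theorem 1.1]: {\it if $T$ is a linear map on
multi-affine polynomials and its symbol $T[\prod_x(z_x+w_x)]$ is stable in
$(z,w)$, then $T$ maps every stable polynomial to a stable polynomial or to
zero.} It is stated there for the upper half-plane and carries over to $H$ by
rotating all variables. Factors $z_x+w_x$ of unaffected sites do not vanish on
$H$, so three local symbols have to be checked.

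For deposition the symbol is $zw\,(1/z+1/w+I_k)$. If $I_k\in H^*$, all three
terms in the bracket lie in $H^*$, and their sum is not zero. For descent the
symbol is $1-s+sz+w$, which lies in $H$. For hopping it is the quadratic form
\begin{align*}
K&=w_xw_y+w_y(z_++cz_-)+w_x(z_+-cz_-)+c\,z_xz_y\\
 &=(w_++z_+)^2-(1-c)z_+^2-(w_-+cz_-)^2-c(1-c)z_-^2 .
\end{align*}
As $K$ is homogeneous, it suffices to exclude zeros $\xi+i\eta$ with real vectors
$\xi,\eta$ and all four components of $\eta$ positive. The first line has
positive coefficients in $z_x,z_y,w_x,w_y$, so $K(\eta)>0$. The real part of
$K(\xi+i\eta)=0$ gives $K(\xi)=K(\eta)$, and the imaginary part says that $\xi$
and $\eta$ are orthogonal with respect to $K$. Then $K$ would be positive
definite on a plane. This is impossible, since the second line has signature
$(+,-,-,-)$.

By Hurwitz's theorem a nonzero limit of stable multi-affine polynomials is
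stable. Hence $G$ is stable at all times, and since $1\in H$,
\begin{equation}
Z(I_1,\dots,I_N)\neq0\qquad\text{if all } I_k\in H^* .
\label{eq:zerofree}
\end{equation}
By Hurwitz's theorem and $Z(0)=1$ this remains true for $t_f\to\infty$.

Now take a vector $\mathbf I$ of positive intensities and any real vector
$\mathbf v$. If $\zeta$ is not real, all numbers $I_k+\zeta v_k$ lie on the same
side of the line $\mathbb R\zeta$ as the number $1$. By (\ref{eq:zerofree}) the
polynomial $\zeta\mapsto Z(\mathbf I+\zeta\mathbf v)$ therefore has only real
zeros. It equals $Z(\mathbf I)\prod_j(1+\zeta r_j)$ with real $r_j$, and the
second derivative of its logarithm at $\zeta=0$ is $-\sum_jr_j^2\leq0$, an
argument familiar from hyperbolic polynomials [\cite{garding}]. As
$\Phi=M-\ln Z$, we conclude that
\begin{equation}
\Phi\text{ is a convex function of }(I_1,\dots,I_N)\in[0,\infty)^N .
\label{eq:convex}
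\end{equation}

The choice $\mathbf v=\mathbf I$ shows that the zeros of $Z(\zeta\mathbf I)$ are
real. They are negative because the coefficients are nonnegative, so
$Z(\zeta\mathbf I)=\prod_j(1+\zeta m_j)$ with $m_j>0$. The linear term of
(\ref{eq:Z}) fixes $\sum_jm_j$. Thus for every island, barrier and pulse
sequence
\begin{equation}
\boxed{\;p_{nuc}=1-\prod_j e^{-m_j}(1+m_j),\qquad m_j>0,\qquad\sum_jm_j=M.\;}
\label{eq:product}
\end{equation}
For a single pulse $m_j=Ia_j$, where the $a_j$ are independent of $I$ and add up
to $A$. An island with a finite barrier therefore behaves exactly as if it were
cut into independent pieces of areas $a_j$, each of which obeys (\ref{eq:old}).
For an isolated pulse on an island of two sites one finds directly
$Z=1+2I+3I^2/(3+l_{ES})$, and thus $a_\pm=1\pm\sqrt{l_{ES}/(3+l_{ES})}$.

The positivity of the $m_j$ allows us to bound $p_{nuc}$ without computing them.
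Let $W$ be the probability that two random atoms meet. For three random atoms,
let $V$ be the probability that the first meets both others and $U$ the
probability that all three pairs meet. Then $Q_2=1-W$ and $Q_3=1-3W+3V-U$. For
the power sums $\sigma_n=\sum_jm_j^n$, Newton's identities give
\begin{equation}
\sigma_2=M^2(1-Q_2)=M^2W,\qquad
\sigma_3=\tfrac12M^3(2-3Q_2+Q_3)=\tfrac12M^3(3V-U).
\label{eq:newton}
\end{equation}
Let $W_*$ be the supremum over $x$ and $t$ of the probability that an atom placed
on $x$ at time $t$ meets a random atom from then on. Conditioning on the earlier
of the two meetings counted by $V$ gives $V\leq2WW_*$, so that
$\sigma_3/\sigma_2\leq3MW_*$. Also
$\sigma_3/\sigma_2\leq\max_jm_j\leq\sqrt{\sigma_2}$.

By (\ref{eq:product}) we have $\Phi=\sum_jm_j^2\,g(m_j)$ with
\[
g(m)=\frac{m-\ln(1+m)}{m^2}=\int_0^1\frac{r\,dr}{1+rm},\qquad g(0)=\frac12 .
\]
The integral shows that $g$ is decreasing and convex and that $mg(m)$ is concave.
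Jensen's inequality, with the weights $m_j^2/\sigma_2$ for the lower bound and
$m_j/M$ for the upper bound, yields
\begin{equation}
\sigma_2\,g(\sqrt{\sigma_2})\;\leq\;\sigma_2\,g(\sigma_3/\sigma_2)\;\leq\;\Phi
\;\leq\;\sigma_2\,g(\sigma_2/M).
\label{eq:jensen}
\end{equation}
In terms of two-atom quantities this means $\Phi\geq M^2Wg(3MW_*)$ and
\begin{equation}
1-e^{-M\sqrt W}\bigl(1+M\sqrt W\bigr)\;\leq\;p_{nuc}\;\leq\;
1-e^{-M}(1+MW)^{1/W}.
\label{eq:bounds}
\end{equation}

These bounds hold at any $D/F$, also for small and for fractal islands. For an
isolated pulse $M=IA$, and $W$ is the meeting probability studied by
\cite{pc02}. For $W\to1$ both sides of (\ref{eq:bounds}) reduce to
(\ref{eq:old}). For $W=1/2$ and $IA=2$, for example, they give
$0.41<p_{nuc}<0.46$, whereas (\ref{eq:old}) gives $0.59$.

\section*{3. PULSED VERSUS CONTINUOUS DEPOSITION}

\cite{hww} argued that PLD is inferior to MBE for $D/F\to\infty$ and left finite
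$D/F$ open. Pulses act in two ways, as they change the islands and bunch the
atoms arriving on a given island. The sign of the second effect is fixed by
(\ref{eq:convex}) for all parameters.

We compare a constant flux $F$ during the interval $[0,N\Delta t]$ with $N$
pulses of intensity $I=F\Delta t$ at the times $(\varphi+k)\Delta t$,
$k=0,\dots,N-1$. Here $0\leq\varphi<1$ is the phase of the laser, and both
processes are observed until $t_f\geq N\Delta t$. Regard the $n$ pulse trains
with $\varphi=0,1/n,\dots,(n-1)/n$ as intensity vectors on a common time grid of
spacing $\Delta t/n$. Their average is the train with intensity $I/n$ at every
grid point. Its value $\Phi_n$ therefore obeys
$\Phi_n\leq n^{-1}\sum_{j=0}^{n-1}\Phi_{PLD}(j/n)$. For $n\to\infty$ the
Lie-Trotter formula turns this train into continuous deposition, and we obtain
\begin{equation}
\Phi_{MBE}\leq\int_0^1\Phi_{PLD}(\varphi)\,d\varphi .
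\label{eq:phase}
\end{equation}
The derivation of (\ref{eq:convex}) treats each site and bond separately. Hence
(\ref{eq:phase}) also holds if the barrier varies along the edge, or if the
island gains sites at prescribed times.

On a fixed island, delaying all pulses is equivalent to shortening the
observation time. Thus $\Phi_{PLD}(\varphi)\leq\Phi_{PLD}(0)$, with equality for
$t_f=\infty$, and for pulses starting at time zero
\begin{equation}
\boxed{\;p_{nuc}^{MBE}\;\leq\;p_{nuc}^{PLD}\;}
\label{eq:compare}
\end{equation}
for every shape, barrier, intensity and value of $D/F$. Likewise
$\Phi_n\leq\Phi_{PLD}(0)$, so multiplying the repetition rate by an integer at
fixed $F$ never increases $p_{nuc}$. The same inequalities follow for the
nucleation rate $\omega=\lim_{N\to\infty}\Phi/t_f$, where $t_f=N\Delta t$.

For high barriers the size of the effect can be given explicitly. Let $\tau$ be
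the mean residence time of a single, uniformly deposited atom. Let
$l_{ES}\to\infty$ on a fixed island, keeping $I$ and $\theta=\Delta t/2\tau$
fixed. In this limit two atoms present together meet with certainty, and a single
atom stays until the next pulse with probability $s=e^{-2\theta}$. One period
therefore multiplies the probabilities of zero and one atom by
\[
e^{-IA}\begin{pmatrix}1+(1-s)IA&1-s\\ sIA&s\end{pmatrix}.
\]
Without the prefactor this matrix has determinant $e^{-2\theta}$ and trace
$2e^{-\theta}(\cosh\theta+IA\sinh\theta)$. Its larger eigenvalue gives
\begin{equation}
\omega\,\Delta t=IA+\theta-\operatorname{arcosh}(\cosh\theta+IA\sinh\theta).
\label{eq:rate}
\end{equation}
For $\theta\to\infty$ the right hand side becomes $IA-\ln(1+IA)$, which is
(\ref{eq:old}). To leading order in $F$ one finds
$\omega=F^2A^2\tau\,\theta\coth\theta$. This is the MBE rate of \cite{kpm} times
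the factor $\theta\coth\theta>1$, in agreement with (\ref{eq:compare}).

\section*{4. LARGE ISLANDS WITH ARBITRARY BARRIERS}

We now determine $p_{nuc}$ for an isolated pulse on a large island. Time is
measured in units of $1/D$. Let $q_t(x,y)$ be the transition probability of an
adatom, and let $h_t(x,y)\geq q_t(x,y)$ be that of a {\it reflected} atom, for
which descent is switched off. Both are symmetric. The residence time from $x$ is
$\tau_x=\int_0^\infty S_t(x)\,dt$ with $S_t(x)=\sum_yq_t(x,y)$, and $\tau$ is its
average over the island.

A family of islands is called {\it compact} if there is a constant $C$ such that
\begin{equation}
h_t(x,x)\leq\frac1A+\frac Ct\qquad\text{for all $x$ and $t>0$,}
\label{eq:compact}
\end{equation}
and such that for every $r$ at most $Cr\sqrt A$ sites lie within distance $r$ of
the complement of the island. These conditions exclude narrow necks and fractal
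edges. For a square, $h_t$ is a product of two one-dimensional kernels, whose
cosine expansion gives $Ah_t(x,x)\leq(1+\vartheta)^2$ with
$\vartheta=2\sum_{k\geq1}e^{-4k^2t/A}$. Since $\vartheta\leq\pi^2A/12t$ and
$\vartheta^2\leq\pi A/4t$, squares are compact with $C=4$. More generally,
(\ref{eq:compact}) follows from the heat kernel bound of \cite{mp} if every set
of $k\leq A/2$ sites is joined to the rest of the island by at least
$\mathrm{const}\cdot\sqrt k$ bonds.

It will be shown that for compact islands and $A\to\infty$, with $D$ restored,
\begin{equation}
\boxed{\;p_{nuc}\sim1-e^{-IA}\sum_{n=0}^\infty
\frac{(b\,IA)^n}{n!\;b(b+1)\cdots(b+n-1)},\qquad
b=\frac{A\ln A}{4\pi D\tau}.\;}
\label{eq:main}
\end{equation}
The sign $\sim$ means that the ratio of the two sides tends to one, and the
convergence is uniform in $I>0$ and $l_{ES}\geq1$. The sum is the Bessel-type
function ${}_0F_1(;b;bIA)$. Barrier and shape enter only through $\tau$.

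To prove this, it suffices to consider an arbitrary sequence of islands, barriers
and intensities with $A\to\infty$. After passing to a subsequence we may assume
that $b$ and $Y=M/\sqrt{1+b}$ converge in $[0,\infty]$. We write
\[
L=\frac{\ln A}{4\pi},\qquad t_0=A(\ln A)^{1/4},\qquad\text{so that}\qquad
b=\frac{AL}{\tau}.
\]
The $O(A/\ln^2A)$ sites within distance $\sqrt A/\ln^2A$ of the complement form
the {\it rim}, and the others form the {\it bulk}.

\medskip\noindent{\it One atom.}
The matrix $h_t(x,y)-1/A$ is positive semidefinite, so (\ref{eq:compact}) implies
\begin{equation}
|Ah_t(x,y)-1|\leq CA/t .
\label{eq:mix}
\end{equation}
Its trace at $t=eCA$ shows that the reflected walk has a spectral gap
$\Gamma\geq1/(eCA)$. As $h_{2CA}(x,y)\geq1/2A$, the total variation distance from
the uniform distribution is at least halved in each time interval $2CA$. At time
$t_0$ it is smaller than any power of $1/\ln A$. Furthermore (\ref{eq:mix}) gives
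$\tau_x\leq CA+2\tau$. Half of the sites are farther than $\sqrt A/2C$ from the
complement, and a free walk needs a mean time of at least $r^2/4$ to cover a
distance $r$. Hence
\begin{equation}
A=O(\tau),\qquad\max_x\tau_x=O(\tau).
\label{eq:tau}
\end{equation}

Next we need the time spent on the starting site. For $A\leq u=o(A\ln A)$,
\begin{equation}
\begin{aligned}
&L-O(1)\leq\int_0^uh_t(x,x)\,dt=O(L)&&\text{for all }x,\\
&\int_0^uq_t(x,x)\,dt\sim\int_0^uh_t(x,x)\,dt\sim L&&\text{for $x$ in the bulk.}
\end{aligned}
\label{eq:return}
\end{equation}
The bound $O(L)$ follows from (\ref{eq:compact}) and $h_t\leq1$. For the lower
bound we use
\[
\int_0^\infty e^{-t/A}h_t(x,x)\,dt=\max_f\Bigl[2f_x-\frac1A\sum_yf_y^2
-\sum_{\langle yy'\rangle}(f_y-f_{y'})^2\Bigr].
\]
Extending the sums from the island to the whole lattice can only lower the
maximum. On the whole lattice the return probability is $1/4\pi t+O(t^{-2})$, so
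the maximum becomes $L+O(1)$. Times $t>A$ contribute only $O(1)$ to the left hand
side by (\ref{eq:compact}), which proves the first line. An atom starting in the
bulk reaches the edge before $t'=A/\ln^7A$ with probability $o(1/A)$, by the
Gaussian tail bound. Up to $t'$ both integrals thus equal the free value
$L+O(\ln\ln A)$. Later times add at most $u/A+C\ln(u/t')=o(L)$, which proves the
second line.

Let $R(x)=\int_0^\infty q_t(x,x)\,dt$. Writing $q_{2t_0+t}=q_{t_0}q_tq_{t_0}$ and
using $q_{t_0}(x,y)\leq(1+o(1))/A$ from (\ref{eq:mix}), we find
\begin{equation}
R(x)\leq\int_0^{2t_0}h_t(x,x)\,dt+(1+o(1))\,\frac\tau A .
\label{eq:R}
\end{equation}

\medskip\noindent{\it Two atoms.}
Let $\nu(x)$ be the probability that two random atoms meet for the first time on
$x$, so that $W=\sum_x\nu(x)$. The mean time which they spend together on $x$ is
$A^{-2}\int_0^\infty S_t(x)^2dt$. Its sum over $x$ is $\tau/2A$, because
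$\sum_xS_t(x)^2=\sum_xS_{2t}(x)$. Two atoms starting on $x$ spend the mean time
$\int_0^\infty q_{2t}(x,x)\,dt=R(x)/2$ together. Therefore
\begin{equation}
\sum_x\nu(x)R(x)=\frac\tau A .
\label{eq:sumrule}
\end{equation}
A pair on one site breaks up at a rate of at most $8$, so that
$\nu(x)/8\leq\tau_x/A^2$. With (\ref{eq:tau}) this gives
\begin{equation}
\sum_{x\in\text{rim}}\nu(x)=O\Bigl(\frac{\tau}{A\ln^2A}\Bigr)=o(1/b).
\label{eq:rim}
\end{equation}

Consider also two reflected atoms, one starting on a given site and one
uniformly. Let $\delta(u)$ be the probability that they meet within a time
$u\geq A$, maximized over that site. During $[0,2u]$ they spend the mean time
$2u/A$ together. Given a meeting before $u$, they spend at least $L/2-O(1)$
together, by (\ref{eq:return}). Hence
\begin{equation}
\delta(u)=O(u/AL).
\label{eq:delta}
\end{equation}
We can now treat the three possible limits of $b$.

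\medskip\noindent{\it (i) High barriers, $b\to0$.}
Here $L=o(\tau/A)$, and (\ref{eq:R}) gives $R(x)\leq(1+o(1))\tau/A$. By
(\ref{eq:sumrule}) it follows that $W\to1$.

\medskip\noindent{\it (ii) Low barriers, $b\to\infty$.}
Here $\tau/A=o(L)$. By (\ref{eq:return}) and (\ref{eq:R}) we have $R(x)\sim L$ in
the bulk and $R(x)=O(L)$ on the rim. Then (\ref{eq:sumrule}) and (\ref{eq:rim})
give $W\sim1/b$. The density of a random atom never exceeds $1/A$. An atom placed
on $x$ therefore meets it between the times $kA$ and $(k+1)A$ after its placement
with a probability of at most $S_{kA}(x)\delta(A)$. Summing over $k$ and using
(\ref{eq:tau}) we get
\[
W_*\leq\delta(A)\,\bigl(1+\max_x\tau_x/A\bigr)=O(1/b).
\]

\medskip\noindent{\it (iii) Intermediate barriers, $0<\lim b<\infty$.}
Now $\tau$ is of order $A\ln A$, and descent and meeting are both slow compared
to mixing. We show that they become independent Poisson events. This is the
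picture behind the encounter rates of \cite{hrm}. The argument is of the type
used for coalescing walks [\cite{cox}; \cite{oliveira}].

Take a fixed number $n$ of uniformly started reflected atoms. Mark each of them
at the rate at which it would descend from its current site, so that its first
mark represents its descent. The marked paths are independent, stationary and
reversible. For a time window of length $u$ with $A\ll u\ll\tau$, let $E_i$ be
the event that atom $i$ is marked in it and $E_{ij}$ the event that $i$ and $j$
meet in it.

The probability of $E_i$ is obtained as in \cite{ab}. The spectral decomposition
of $q_t$ gives $1-P(E_i)=\sum_kc_ke^{-\lambda_ku}$ with $c_k\geq0$ and
$\sum_kc_k=1$. The smallest rate obeys $c_1/\lambda_1\leq\tau\leq1/\lambda_1$.
As $c_1$ is the squared overlap of its eigenvector with the constant unit vector,
the Rayleigh quotient gives $\lambda_1\geq\Gamma(1-c_1)$. Hence $c_1$ and
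$\lambda_1\tau$ are both $1-O(A/\tau)$, and $P(E_i)\sim u/\tau$.

A meeting on a given site during the window has a probability of at most
$(1+8u)/A^2$, so the rim contributes $o(u/AL)$ to $P(E_{ij})$. Let $P_b$ be the
probability that the first meeting in the window occurs in the bulk. Count the
mean time spent together in the window, and in the window prolonged by $A$. With
(\ref{eq:return}) this gives
\[
\frac uA\leq(1+o(1))\,P_b\frac L2+o\Bigl(\frac uA\Bigr),\qquad
\frac{u+A}{A}\geq(1+o(1))\,P_b\frac L2 .
\]
Thus $P(E_{ij})\sim2u/AL=(2/b)\,u/\tau$.

Two different events occur in the same window with probability $o(u/\tau)$. If
they concern different atoms, this follows from independence. Otherwise they can
be named $E$ and $E_{ik}$, where $E$ involves atom $i$ but not atom $k$. If both
occur, $i$ and $k$ meet no earlier than the first occurrence of $E$, or no later
than its last one. At the first occurrence atom $k$ is still independent and
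uniform, so the former alternative has a probability of at most $P(E)\delta(u)$.
By time reversal the same holds for the latter, and $\delta(u)\to0$ by
(\ref{eq:delta}).

Now divide time into windows of length $u=A\sqrt{\ln A}$, separated by gaps of
length $t_0$. Any fixed multiple of $\tau$ contains $O(\sqrt{\ln A})$ windows.
The probability of an event in one of the gaps is $O(t_0/u)\to0$. Because of the
mixing during the gaps, the windows can be replaced by independent ones with a
total error $o(1)$. Consequently the first marks and the first meetings converge
jointly, in units of $\tau$, to independent exponential times. Their rates are
$1$ for each atom and $2/b$ for each pair. When $j$ atoms are left, the next
event among them is a descent with probability $j/[j+j(j-1)/b]$. Hence
\begin{equation}
Q_n=\prod_{j=1}^n\frac{b}{b+j-1}+o(1).
\label{eq:Qn}
\end{equation}

\medskip\noindent{\it All intensities.}
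In all three cases $W\sim1/(1+b)$, so that $\sigma_2\sim Y^2$. The right hand
side of (\ref{eq:main}) is itself a product of the form (\ref{eq:product}).
Indeed, the zeros of the Bessel function $J_{b-1}$ are real for $b>0$, and if
$j_{b-1,k}$ denotes the positive ones [\cite{watson}, chapter 15],
\begin{equation}
{}_0F_1(;b;bM)=\prod_{k\geq1}\Bigl(1+\frac{4bM}{j_{b-1,k}^2}\Bigr).
\label{eq:bessel}
\end{equation}
By (\ref{eq:newton}) its power sums are $\sigma_1=M$, $\sigma_2=Y^2$ and
$\sigma_3=2MY^2/(b+2)$. Thus (\ref{eq:jensen}) applies to both sides of
(\ref{eq:main}).

For $Y\to0$ both sides are therefore asymptotic to $Y^2/2$, and for $Y\to\infty$
both tend to one. Suppose that $Y$ has a finite positive limit. In case (i) the
outer bounds in (\ref{eq:jensen}) both approach $Y-\ln(1+Y)$. In case (ii) we
have $\sigma_3/\sigma_2=O(M/b)\to0$ for both sides, so that $\Phi-Y^2/2\to0$. In
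case (iii) $M$ is bounded, and (\ref{eq:Qn}) may be inserted into (\ref{eq:Z})
term by term, since $Q_n\leq1$. This completes the proof of (\ref{eq:main}).

\medskip
In the simulations of \cite{hhw} atoms stick already when they are nearest
neighbors. The result (\ref{eq:main}) holds for this rule as well. To see this,
denote the corresponding probabilities by $p'_{nuc}$ and $W'$. Counting the pairs
which become neighbors but never meet gives
\[
0\leq p'_{nuc}-p_{nuc}\leq\tfrac12M^2(W'-W).
\]
In case (i), $W\leq W'\leq1$ implies $W'\sim W$. In the other cases a first
contact on the rim has probability $o(1/b)=o(W)$, by the argument for
(\ref{eq:rim}) applied to pairs of equal or adjacent sites. After a first contact
in the bulk, the relative coordinate performs a recurrent walk. With probability
$1-o(1)$ it hits zero before either atom reaches the edge, so that again
$W'\sim W$. Hence $p'_{nuc}-p_{nuc}=o(Y^2)$, which is $o(p_{nuc})$ for bounded
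$Y$. For $Y\to\infty$ both probabilities tend to one.

For $b\to0$ the expression (\ref{eq:main}) reduces to (\ref{eq:old}), and for
$b\gg1$ it becomes $1-\exp[-(IA)^2/2b]$. For $l_{ES}\gg\sqrt A$ the residence
time is $\tau\approx Al_{ES}/DB$, where $B$ is the number of edge bonds
[\cite{kpm}], and then $b\approx B\ln A/4\pi l_{ES}$. The two-atom part of the
result, $W\sim1/(1+b)$, contains the logarithm known from the interpolation
formula of \cite{pc03} and from encounters on dust grains [\cite{lk}]. Bessel
functions also appear in a different problem, the steady state of well-mixed
recombination on such grains [\cite{bl}].

\section*{5. CONCLUSIONS}

The high-barrier expression (\ref{eq:old}) is the one-factor case of an exact
product formula, which holds for all barriers, islands and pulse sequences. For
an isolated pulse on a large compact island the product is given asymptotically
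by (\ref{eq:main}). It shows that (\ref{eq:old}) requires
$4\pi D\tau\gg A\ln A$. Otherwise (\ref{eq:old}) overestimates the effect of
weak pulses by the factor $1+b$, and nucleation becomes likely only at about
$\sqrt{1+b}$ atoms per pulse and island. The small parameter behind
(\ref{eq:main}) is $1/\ln A$, so for small islands the bounds (\ref{eq:bounds})
should be used.

On a given island a steady flux is at least as favorable as pulses, whatever the
value of $D/F$. Within this model, any suppression of second layer nucleation by
PLD must therefore come from a change of the islands themselves. This is
consistent with the simulations of \cite{hhw}, where the smoothing at very high
barriers was traced to the island density after the first pulse.

Dimers were assumed to be stable, transient mobility was neglected, and the
island was fixed or grew in a prescribed way. For nearest neighbor sticking, the
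lower bounds on $p_{nuc}$ (with $W$ and $W_*$ as defined above) and the limits
(\ref{eq:rate}) and (\ref{eq:main}) remain valid. Whether (\ref{eq:compare})
holds for that rule on every finite island is left open.

\begin{thebibliography}{99}

\bibitem[Aldous and Brown(1992)]{ab}
D.J. Aldous and M. Brown, in {\it Stochastic Inequalities}, IMS Lecture Notes
{\bf 22}, 1 (1992).

\bibitem[Biham and Lipshtat(2002)]{bl}
O. Biham and A. Lipshtat, Phys. Rev. E {\bf 66}, 056103 (2002).

\bibitem[Borcea and Br\"and\'en(2009)]{bb}
J. Borcea and P. Br\"and\'en, Invent. Math. {\bf 177}, 541 (2009).

\bibitem[Borcea et al.(2009)]{bbl}
J. Borcea, P. Br\"and\'en and T.M. Liggett, J. Amer. Math. Soc. {\bf 22}, 521
(2009).

\bibitem[Chrisey and Hubler(1994)]{chrisey}
D.B. Chrisey and G.K. Hubler (eds.), {\it Pulsed Laser Deposition of Thin Films}
(Wiley, New York, 1994).

\bibitem[Cox(1989)]{cox}
J.T. Cox, Ann. Probab. {\bf 17}, 1333 (1989).

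\bibitem[G{\aa}rding(1959)]{garding}
L. G{\aa}rding, J. Math. Mech. {\bf 8}, 957 (1959).

\bibitem[Heinrichs et al.(2000)]{hrm}
S. Heinrichs, J. Rottler and P. Maass, Phys. Rev. B {\bf 62}, 8338 (2000).

\bibitem[Hinnemann et al.(2001)]{hww}
B. Hinnemann, F. Westerhoff and D.E. Wolf, {\it Layer-by-layer growth for pulsed
laser deposition}, arXiv:cond-mat/0104329 (2001).

\bibitem[Hinnemann et al.(2003)]{hhw}
B. Hinnemann, H. Hinrichsen and D.E. Wolf, Phys. Rev. E {\bf 67}, 011602 (2003).

\bibitem[Jenniches et al.(1996)]{jenniches}
H. Jenniches, M. Klaua, H. H\"oche and J. Kirschner, Appl. Phys. Lett. {\bf 69},
3339 (1996).

\bibitem[Krug et al.(2000)]{kpm}
J. Krug, P. Politi and T. Michely, Phys. Rev. B {\bf 61}, 14037 (2000).

\bibitem[Liggett and Vandenberg-Rodes(2010)]{lv}
T.M. Liggett and A. Vandenberg-Rodes, {\it Stability on $\{0,1,2,\dots\}^S$:
birth-death chains and particle systems}, arXiv:1009.4899 (2010).

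\bibitem[Lohmar and Krug(2006)]{lk}
I. Lohmar and J. Krug, Mon. Not. R. Astron. Soc. {\bf 370}, 1025 (2006).

\bibitem[Morris and Peres(2005)]{mp}
B. Morris and Y. Peres, Probab. Theory Relat. Fields {\bf 133}, 245 (2005).

\bibitem[Oliveira(2013)]{oliveira}
R.I. Oliveira, Ann. Probab. {\bf 41}, 3420 (2013).

\bibitem[Politi and Castellano(2002)]{pc02}
P. Politi and C. Castellano, Phys. Rev. E {\bf 66}, 031605 and 031606 (2002).

\bibitem[Politi and Castellano(2003)]{pc03}
P. Politi and C. Castellano, Phys. Rev. B {\bf 67}, 075408 (2003).

\bibitem[Suzuki and Fisher(1971)]{sf}
M. Suzuki and M.E. Fisher, J. Math. Phys. {\bf 12}, 235 (1971).

\bibitem[Tersoff et al.(1994)]{tersoff}
J. Tersoff, A.W. Denier van der Gon and R.M. Tromp, Phys. Rev. Lett. {\bf 72},
266 (1994).

\bibitem[Watson(1944)]{watson}
G.N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed.
(Cambridge University Press, 1944).

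\bibitem[Wei(2026)]{wei}
D. Wei, {\it Generators of stability-preserving semigroups, spectral gaps, and
classical ground-state computation}, arXiv:2609.26802 (2026).

\end{thebibliography}

\end{document}
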